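\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\X}{\mathfrak X}
\newcommand{\eps}{\epsilon}

\title{Random transpositions and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm proved that after $t\ge c\,n$ random transpositions of $n$ points,
$c>1/2$, the cycle lengths, divided by the size of the giant component of
the associated random graph, converge in law to the Poisson-Dirichlet
distribution $PD(1)$. We give a short proof. The giant component holds few
cycles, so the permutation has nearly maximal entropy there. This forces
the permutation induced on a bounded sample of its points to be nearly
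uniform given its sign. The only results quoted are the
Erd\H os-R\'enyi theorem and Pinsker's inequality.
\end{abstract}

\section{Introduction}

Let $T_1,T_2,\dots$ be independent uniform transpositions of
$V:=\{1,\dots,n\}$, and put $\pi_t:=T_t\circ\cdots\circ T_1$.
When $t$ is of order $n$, a positive fraction of the points have never been
moved, and $\pi_t$ is far from uniform. Why should its long cycles already
resemble those of a uniform permutation?

To make the resemblance precise, regard $T_1,\dots,T_t$ as the edges of a
graph $G^t$ on $V$. Each $T_j$, $j\le t$, preserves the components of $G^t$,
so every cycle of $\pi_t$ lies inside a component. Let $V_G^t$ be the vertex
set of a largest component. For a permutation $\sigma$, write $\X(\sigma)$
for its cycle lengths in nonincreasing order, followed by zeros. Finally,
let $U_1,U_2,\dots$ be independent and uniform in $[0,1]$, and set
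\begin{equation}\label{e.stick}
x_j:=U_j\,(1-x_1-\cdots-x_{j-1}),\qquad j\ge1.
\end{equation}
Then $\sum_jx_j=1$ a.s., and $PD(1)$ is the law of the nonincreasing
rearrangement of $(x_j)$. The following theorem had been conjectured by
Aldous (see~\cite{BD}).

\begin{theorem}[Schramm~\cite{Schramm}]\label{t.main}
Fix $c>1/2$ and $\eps>0$. For all sufficiently large $n$ and all $t\ge c\,n$,
the transpositions $(T_j)$ can be coupled with a $PD(1)$ sample $Y$ so that
$$
\Prob\Bigl[\bigl\|\X(\pi_t)/|V_G^t|-Y\bigr\|_\infty<\eps\Bigr]>1-\eps\,.
$$
In particular, $\X(\pi_t)/|V_G^t|$ converges in law to $PD(1)$ as
$n\to\infty$, uniformly in $t\ge c\,n$.
\end{theorem}

About the graph we need only the Erd\H os-R\'enyi theorem
(\cite{ER}; see also~\cite[Chapter~5]{JLR}): if $t/n\to a\in(1/2,\infty]$,
then in probability
\begin{equation}\label{e.ER}
|V_G^t|/n\to z>0\qquad\text{and}\qquad W^t/n\to0\,,
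\end{equation}
where $W^t$ is the size of the second largest component of $G^t$ (zero if
there is none). Here $z$ is the positive root of $1-z=e^{-2az}$, and $z=1$
if $a=\infty$. (Repeated edges are harmless: for finite $a$ their expected
number is bounded, and the case $a=\infty$ follows by monotonicity.)

\medskip

Schramm's proof has three stages. Cycles are first grown through dyadic
scales to macroscopic size. A coupling of two coagulation-fragmentation
chains then gives the limit law at a random time, and a second coupling
removes the randomness of the time. Berestycki~\cite{Ber} found a short
proof that macroscopic cycles appear, and Berestycki and Kozma~\cite{BK}
computed the expected number of cycles of each length using characters.
Neither paper treats the joint law of the long cycles. Later proofs of
Poisson-Dirichlet limits in related models~\cite{BS,BKLM} adapt Schramm's
coupling, and we know of no earlier proof of Theorem~\ref{t.main} that
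avoids it.

The proof below needs none of the three stages. We stop the walk at a time
$s$ somewhat before $t$ and let $A:=V_G^s$. This set is a union of few
cycles of $\pi_s$ (Section~\ref{s.few}). After a random relabeling of $A$,
the entropy of the permutation on $A$ is therefore close to its maximum,
and further transpositions within $A$ can add only a little entropy per step.
Consequently, the law at time $t$ hardly changes when it is multiplied by an
even permutation of a few points of $A$ (Section~\ref{s.ent}). Sampling
these points at random identifies the limit (Section~\ref{s.samp}).

\medskip

Several ingredients are borrowed. The count in Section~\ref{s.few} is that
of~\cite[Lemmas~2.1 and~2.2]{Schramm} and~\cite[Section~2]{Ber}; we include
its proof. That small entropy increments imply almost invariance is a
familiar principle for random walks on groups; see Kaimanovich and
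Vershik~\cite{KV}, and~\cite{EK,BDKY} for quantitative forms. Recovering
cycle lengths from the permutations induced on samples comes from
Kingman~\cite{Kingman} and from the virtual permutations of Kerov, Olshanski
and Vershik~\cite{KOV}. In that setting, Tsilevich characterized $PD(1)$ by
invariance under all finite permutations; see~\cite{Tsi} and the references
there.

The closest predecessor of our main estimate, Corollary~\ref{c.mix}, is due
to Diaconis, Mayer-Wolf, Zeitouni and Zerner~\cite[Theorem~4.1]{DMZZ}.
They show by character theory that if the starting permutation has fewer
than $n^\beta$ cycles, $\beta<1/2$, then the long cycles are near
equilibrium after $n^{\beta'}$ steps, for any $\beta'>\beta$. Schramm
suggested that the results of~\cite{DMZZ} might replace his coupling. What is
added here is an elementary entropy proof of an estimate of this kind,
which requires only that a \emph{subset} of $V$ be made up of few cycles and
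so applies directly to the giant component. The uniqueness theorem for the
invariant measure of coagulation-fragmentation, proved in
both~\cite{DMZZ} and~\cite{Schramm}, is neither used nor reproved.

\subsection*{Notations}

Logarithms are natural. The following symbols recur.

\begin{center}
\begin{tabular}{ll}
$S_A$ & permutations of $V$ that fix every point outside $A$\\
$\nu_A$, $\nu$ & uniform law on the transpositions in $S_A$; $\nu=\nu_V$\\
$m$, $K$ & number of points and number of cycles in $A$\\
$p$ & $\binom m2/\binom n2$, the probability that $T_j\in S_A$\\
$H$ & entropy (Section~\ref{s.ent})\\
$\pi[B]$ & permutation induced by $\pi$ on $B$ (Section~\ref{s.samp})\\
$\Delta$ & coupling distance to $PD(1)$ (Section~\ref{s.samp})
\end{tabular}
\end{center}

\section{Few pieces}\label{s.few}

This section shows that the largest component contains few cycles.

Recall the effect of replacing a permutation $\pi$ by $(x,y)\circ\pi$. If $x$
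and $y$ lie in different cycles, these merge. Otherwise their common cycle
splits in two, and the piece containing $x$ has length
$\min\{j\ge1:\pi^j(x)=y\}$. No other cycle is affected.

\begin{lemma}\label{l.few}
The expected number of cycles of $\pi_s$ in $V_G^s$ is at most
$$1+\sqrt n+4\,s\sqrt n/(n-1)\,.$$
\end{lemma}

\begin{proof}
Call a cycle of $\pi_i$ \emph{bad} if it has at most $\sqrt n$ points and is
not a whole component of $G^i$. There are no bad cycles at time $0$. A cycle
not touched by $T_i$ cannot become bad at step $i$. A merge does not increase
the number of bad cycles: if the merged cycle is bad, then so was one of its
two parts, since joining two components by an edge gives a component.

Thus the number of bad cycles increases only at a split that produces a piece
of length at most $\sqrt n$, and then by at most $2$. Such a split requires
$T_i=\bigl(x,\pi_{i-1}^j(x)\bigr)$ for some $x\in V$ and $1\le j\le\sqrt n$,
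which has probability at most $n\sqrt n/\binom n2=2\sqrt n/(n-1)$. So the
expected number of bad cycles at time $s$ is at most $4\,s\sqrt n/(n-1)$.
Any other cycle in $V_G^s$ is either all of $V_G^s$ or longer than $\sqrt n$,
and at most $\sqrt n$ cycles are that long.
\end{proof}

\section{Entropy}\label{s.ent}

The goal now is to show that a walk started with few cycles in $A$ soon
becomes almost invariant under even permutations of a few points of $A$.

We treat measures on $S_V$ as elements of the group algebra. Thus a
permutation stands for its point mass, and for probability measures
$\alpha,\beta$ the product $\alpha\beta$ is the law of the composition of
independent samples. The $\ell^1$ norm satisfies
$\|\alpha\beta\|_1\le\|\alpha\|_1\|\beta\|_1$, with equality if one factor is
a permutation. Note that $\nu_A$ commutes with every element of $S_A$. In
particular, $\nu$ commutes with everything.

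Let $H(\alpha):=-\sum_g\alpha(g)\log\alpha(g)$. Pinsker's
inequality~\cite[Lemma~11.6.1]{CT} states that
$\sum_g\alpha(g)\log\bigl(\alpha(g)/\beta(g)\bigr)\ge\frac12\|\alpha-\beta\|_1^2$
for probability measures $\alpha,\beta$. Averaging it shows that if $\beta$ is
the mean of probability measures $\alpha_1,\dots,\alpha_N$, then
\begin{equation}\label{e.pinsker}
H(\beta)-\frac1N\sum_{i=1}^NH(\alpha_i)\ge
\frac1{2N}\sum_{i=1}^N\|\alpha_i-\beta\|_1^2\,.
\end{equation}

Throughout this section and the next, $\sigma$ is a fixed permutation of $V$,
the set $A$ is a union of $K$ of its cycles, $m:=|A|\ge2$, and
$p:=\binom m2/\binom n2$. Let $\lambda$ be the law of $h\sigma h^{-1}$, where
$h$ is uniform in $S_A$. We first allow only transpositions within $A$.

\begin{lemma}\label{l.inside}
If $g\in S_A$ is even and moves at most $k$ points, then for all $j\ge0$
$$
\bigl\|\nu_A^j\lambda\,g-\nu_A^j\lambda\bigr\|_1\le
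k\,\sqrt{\frac{2K\log m}{j+1}}\,.
$$
\end{lemma}

\begin{proof}
Put $\lambda_j:=\nu_A^j\lambda$. Each $\lambda_j$ lives on the $m!$
permutations that agree with $\sigma$ outside $A$, so $H(\lambda_j)\le\log m!$.
An element of $S_A$ that commutes with $\sigma$ is determined by the image of
one point from each of the $K$ cycles, so there are at most $m^K$ such
elements. Hence $\lambda_0$ is uniform on at least $m!/m^K$ permutations, and
\begin{equation}\label{e.room}
H(\lambda_j)-H(\lambda_0)\le K\log m\qquad\text{for all }j\,.
\end{equation}

Like $\nu_A$ and $\lambda$, the measure $\lambda_j$ commutes with every
element of $S_A$. Therefore $\lambda_{j+1}=\lambda_j\nu_A$ is the mean of the
measures $\lambda_j\tau$ over the transpositions $\tau\in S_A$, and each of
these has entropy $H(\lambda_j)$. Set
$$
\delta_j:=\|\lambda_j\tau-\lambda_{j+1}\|_1\,.
$$
Conjugating by $S_A$ shows that $\delta_j$ does not depend on $\tau$, and
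multiplying on the left by $\nu_A$ shows that $\delta_{j+1}\le\delta_j$.
By~\eqref{e.pinsker}, $\delta_i^2\le2\bigl(H(\lambda_{i+1})-H(\lambda_i)\bigr)$.
Summing and using~\eqref{e.room}, we get
$$
(j+1)\,\delta_j^2\le\sum_{i=0}^j\delta_i^2\le2K\log m\,.
$$
For any two transpositions $\tau,\tau'\in S_A$,
$$
\|\lambda_j\tau\tau'-\lambda_j\|_1=\|\lambda_j\tau-\lambda_j\tau'\|_1\le2\,\delta_j\,.
$$
Since $g$ is a product of at most $k/2$ such pairs $\tau\tau'$, the triangle
inequality gives $\|\lambda_jg-\lambda_j\|_1\le k\,\delta_j$.
\end{proof}

The actual walk also uses transpositions outside $S_A$. They do no harm,
because the steps within $A$ may be performed first.

\begin{lemma}\label{l.inv}
If $g\in S_A$ is even and moves at most $k$ points, then for all $L\ge1$
$$
\bigl\|\nu^L\lambda\,g-\nu^L\lambda\bigr\|_1\le
k\,\sqrt{\frac{2K\log m}{p\,L}}\,.
$$
\end{lemma}

\begin{proof}
Write $\nu=\theta+p\,\nu_A$, where $\theta$ is a nonnegative measure of mass
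$1-p$. Since $\nu_A$ commutes with $\nu$, it commutes with $\theta$, and so
$$
\nu^L\lambda\,g-\nu^L\lambda=\sum_{j=0}^L\binom Lj\,p^j\,\theta^{L-j}
\bigl(\nu_A^j\lambda\,g-\nu_A^j\lambda\bigr)\,.
$$
By Lemma~\ref{l.inside}, the norm of this sum is at most
$k\,\E\sqrt{2K\log m/(J+1)}$, where $J$ is binomial with parameters $L$ and
$p$. Now apply Jensen's inequality and
$$
\E\,\frac1{J+1}=\frac{1-(1-p)^{L+1}}{p\,(L+1)}\le\frac1{p\,L}\,.\qedhere
$$
\end{proof}

\section{Sampling}\label{s.samp}

We now turn almost invariance into information on cycle lengths.

For a random sequence $\xi$ with entries in $[0,1]$ and finitely many possible
values, let $\Delta(\xi)$ be the infimum of $\E\|\xi-Y\|_\infty$ over all
couplings of $\xi$ with a $PD(1)$ sample $Y$. Clearly $\Delta\le1$. Gluing
couplings shows that
\begin{equation}\label{e.tri}
\Delta(\xi)\le\Delta(\xi')+\E\|\xi-\xi'\|_\infty
\end{equation}
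for any coupling of $\xi$ and $\xi'$. In particular, $\Delta(\xi)-\Delta(\xi')$
is at most the total variation distance between the two laws. Also, $\Delta$
of a mixture is at most the corresponding average of the values of $\Delta$,
so we may bound $\Delta$ by conditioning. We shall use freely that sorting two
nonnegative summable sequences does not increase their $\ell^\infty$ distance.

The first lemma is the classical limit law for uniform permutations, with the
sign prescribed.

\begin{lemma}\label{l.sign}
Let $\eps_k$ be the larger of the two values of $\Delta\bigl(\X(\rho)/k\bigr)$
obtained when $\rho$ is a uniform even, or a uniform odd, permutation of
$k\ge2$ points. Then $\eps_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Consider a uniform permutation of $r\ge2$ points with a prescribed sign, and
let $\ell$ be the length of the cycle through the least point. Each value
$i\le r-2$ of $\ell$ has probability
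$$
\frac{(r-1)\cdots(r-i+1)\cdot(r-i)!/2}{r!/2}=\frac1r\,,
$$
and otherwise $\ell\in\{r-1,r\}$. So $\ell$ can be generated from a uniform
$U\in[0,1]$ in such a way that $|\ell-Ur|\le2$. This is trivially so for
$r\le1$ as well, with $\ell=r$. Given the cycle, the rest of the permutation
is again uniform with a prescribed sign. Iterating, we generate the cycle
lengths $\ell_1,\ell_2,\dots$ of $\rho$, padded by zeros, so that
$$
\bigl|\ell_j-U_j\,(k-\ell_1-\cdots-\ell_{j-1})\bigr|\le2\qquad\text{for all }j\,.
$$
Comparing with~\eqref{e.stick}, induction on $j$ gives $\ell_j/k\to x_j$ as
$k\to\infty$. Both sequences are nonnegative with sum $1$, so the convergence
is a.s.\ uniform in $j$. Sort, and apply bounded convergence.
\end{proof}

For a permutation $\pi$ of $V$ and $B\subset V$, the \emph{induced
permutation} $\pi[B]$ sends $x\in B$ to the first of $\pi(x),\pi^2(x),\dots$
that lies in $B$. Its cycles are the nonempty sets $C\cap B$, where $C$ is a
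cycle of $\pi$. If $g\in S_B$, then the trajectory of $x\in B$ under $\pi g$
follows that of $g(x)$ under $\pi$ until it returns to $B$. Hence
\begin{equation}\label{e.ind}
(\pi g)[B]=\pi[B]\,g\,.
\end{equation}

\begin{corollary}\label{c.mix}
Let $\pi$ be obtained from $\sigma$ by applying $L\ge1$ independent uniform
transpositions of $V$. Then for $2\le k\le m$
$$
\Delta\bigl(\X(\pi[A])/m\bigr)\le
\eps_k+\frac1{\sqrt k}+k\,\sqrt{\frac{2K\log m}{p\,L}}\,.
$$
\end{corollary}

\begin{proof}
Conjugating $\pi$ by $h\in S_A$ does not change $\X(\pi[A])$, and it turns the
law $\nu^L\sigma$ of $\pi$ into $\nu^Lh\sigma h^{-1}$. We may therefore assume
that $\pi$ has law $\nu^L\lambda$. Independently of $\pi$, choose a uniform
$k$-element subset $B\subset A$, and then a uniform even $g\in S_B$.

Given $\pi$ and $B$, the permutation $(\pi g)[B]$ is, by~\eqref{e.ind},
uniform among the permutations of $B$ with the same sign as $\pi[B]$. Thus
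$\Delta\bigl(\X((\pi g)[B])/k\bigr)\le\eps_k$. By Lemma~\ref{l.inv}, applied
given $B$ and $g$, the total variation distance between the laws of
$(\pi g,B)$ and $(\pi,B)$ is at most $k\sqrt{2K\log m/(pL)}$. Therefore
$$
\Delta\bigl(\X(\pi[B])/k\bigr)\le\eps_k+k\,\sqrt{\frac{2K\log m}{p\,L}}\,.
$$
Finally, condition on $\pi$. For each cycle $C$ of $\pi$, the variable
$|C\cap B|$ is hypergeometric with mean $k\,|C\cap A|/m$, and its variance is
at most its mean. Hence
$$
\E\,\max_C\Bigl(\frac{|C\cap B|}k-\frac{|C\cap A|}m\Bigr)^2
\le\sum_C\frac{|C\cap A|}{k\,m}=\frac1k\,.
$$
This gives $\E\bigl\|\X(\pi[B])/k-\X(\pi[A])/m\bigr\|_\infty\le k^{-1/2}$,
and~\eqref{e.tri} finishes the proof.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Markov's inequality, it suffices to show that
$\Delta\bigl(\X(\pi_t)/|V_G^t|\bigr)\to0$ for every sequence
$t=t(n)\ge c\,n$. (A coupling of $Y$ with $\X(\pi_t)/|V_G^t|$ extends to the
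transpositions, by sampling them from their conditional law.) Passing to a
subsequence, we may assume that $t/n\to a\in[c,\infty]$. Set
$$
s:=\min\bigl\{t,\lceil n\log n\rceil\bigr\}-\lceil n^{3/4}\rceil\,,\qquad
L:=t-s\ge n^{3/4}\,,\qquad A:=V_G^s\,.
$$
Then $s/n\to a$ as well, so~\eqref{e.ER} applies at times $s$ and $t$ with the
same $z>0$.

Condition on $T_1,\dots,T_s$ and apply Corollary~\ref{c.mix} with
$\sigma=\pi_s$ and $k$ fixed. By~\eqref{e.ER}, $m/n\to z$ and $p\to z^2$ in
probability. By Lemma~\ref{l.few}, $\E K=O(\sqrt n\,\log n)$. It follows that
$K\log m/(pL)\to0$ in probability. Since $\Delta\le1$, averaging over
$T_1,\dots,T_s$ gives
$$
\limsup_{n\to\infty}\Delta\bigl(\X(\pi_t[A])/m\bigr)\le\eps_k+k^{-1/2}\,.
$$
As $k$ is arbitrary, Lemma~\ref{l.sign} shows that
$\Delta\bigl(\X(\pi_t[A])/m\bigr)\to0$.

It remains to put back the points outside $A$. The set $A$ lies in a single
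component of $G^t$, and by~\eqref{e.ER} this component is $V_G^t$ with
probability tending to $1$. In that case every cycle $C$ of $\pi_t$, being
contained in a component, satisfies
$|C\setminus A|\le\max\{|V_G^t|-m,\,W^t\}$. Consequently,
$$
\Bigl\|\frac{\X(\pi_t)}{|V_G^t|}-\frac{\X(\pi_t[A])}m\Bigr\|_\infty
\le\frac{\max\{|V_G^t|-m,\,W^t\}}{|V_G^t|}+1-\frac m{|V_G^t|}\,.
$$
The right side tends to $0$ in probability by~\eqref{e.ER}. The left side is
always at most $1$, so its expectation tends to $0$, and the theorem follows
from~\eqref{e.tri}.
\end{proof}

\end{document}
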